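\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\DeclareMathAlphabet{\mathpzc}{OT1}{pzc}{m}{it}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathpzc{E}}
\newcommand{\M}{\mathpzc{M}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Mod}[1]{{}_{#1}\mathrm{Mod}}
\newcommand{\Comm}{\mathrm{Alg}_{\mathfrak{Comm}}}
\newcommand{\Commnu}{\mathrm{Alg}_{\mathfrak{Comm}^{nu}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pp}{\mathbin{\Box}}

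\begin{document}

\title[A direct construction of the flat model structure]{A direct
construction of the flat model structure for accessible exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelly's theorem that complexes in a locally
presentable closed symmetric monoidal exact category, with exact filtered
colimits and enough flat objects, carry a flat model structure, and that
over $\mathbb{Q}$ they form a homotopical algebra context. We describe the
cofibrations as the arrows on which certain colimit-preserving functors are
acyclic. One purity argument and Zorn's lemma then provide the generating
cofibrations and the generating trivial cofibrations, for unbounded and for
non-negatively graded complexes at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\E$ be a closed symmetric monoidal exact category. When $\E$ is a
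category of sheaves it often has enough flat objects but too few
projectives, and one would like flat resolutions to be the cofibrant
replacements in a model structure on complexes. Gillespie constructed such
model structures for modules over a ring \cite{Gil04} and over a ringed
space \cite{Gil06}. With derived analytic geometry in mind, Kelly
\cite{Kel24} extended the construction to exact categories, and showed that
in characteristic zero it yields a homotopical algebra (HA) context in the
sense of To\"en and Vezzosi \cite{TV08}. The purpose of this paper is to
give a simpler proof of his theorem.

\begin{thm}[cf.\ \cite{Kel24} Theorem 1.1]\label{thm:main}
Suppose that the closed symmetric monoidal exact category $\E$ satisfies the
following conditions.
\begin{enumerate}
\item It is complete and $\lambda$-accessible.
\item Acyclic complexes are closed under colimits of continuous transfinite
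sequences.
\item Every object receives an admissible epimorphism from a flat object.
\end{enumerate}
Let $\M$ be $\Ch(\E)$ or $\Ch_{\ge0}(\E)$. Then the quasi-isomorphisms and
the degreewise admissible monomorphisms with $dg$-flat cokernel are,
respectively, the weak equivalences and the cofibrations of a model
structure on $\M$. It is combinatorial, proper and monoidal, and it
satisfies the monoid axiom. If $\E$ is enriched over $\mathbb{Q}$, then $\M$
is a HA context.
\end{thm}

Kelly states the theorem for \emph{purely $\lambda$-accessible} exact
categories with a generator. By definition (\cite{Kel24} Section 3.3) these
satisfy (1), completeness included, and their $\lambda$-pure monomorphisms
are admissible. We use neither this last condition nor the generator.
Condition (1) is equivalent to local $\lambda$-presentability
(\cite{AR94} Corollary 2.47), so both assertions of his theorem are covered.

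The proof in \cite{Kel24}, which to our knowledge is the only earlier one in
this generality, is organised around cotorsion pairs. It develops a
deconstructibility theory for strongly pure subobject stable classes, deduces
that the flat cotorsion pair is complete, lifts this pair to complexes, and
then studies its monoidal compatibility. For commutative algebras it appeals
to a left properness theorem of White \cite{Whi17}, which calls for
generating cofibrations with cofibrant domains.

We avoid all of these steps by working with arrows from the start. A map
$i:A\to B$ with cokernel $Q$ will be a cofibration precisely when the
complexes
\[
(A_n\to B_n\to Q_n),\qquad Q_n\otimes W,\qquad Q\otimes W
\]
are acyclic for all $n$ and all acyclic $W$. Each of them is a
colimit-preserving functor of $i$. It follows that a pure subobject of a
cofibration, taken in the arrow category, is a cofibration, and so is the
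quotient. A lift against a cofibration can therefore be built one small pure
subobject at a time, as in Baer's criterion for injectivity. The same
argument treats trivial cofibrations, and the model structure follows. The
comparison with the usual definition of $dg$-flatness is made afterwards,
when the factorisations are available to shorten it. For commutative
algebras, one lemma on symmetric powers of a pointed module gives the model
structure, left properness and homotopy invariance of base change.

The ingredients have a long history, and what we contribute is this way of
assembling them. The use of small pure subobjects comes from the proof of
the flat cover conjecture \cite{BEE01}. The closest precedent is the work of
Estrada, Gillespie and Odaba\c{s}{\i}, who show that $K$-flat complexes in a
Grothendieck category are stable under pure subobjects and quotients
(\cite{EGO23} Lemma 3.2); Lemma \ref{lem:pure} is their argument applied to
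arrows. Deducing cofibrant generation from a condition on maps out of
pushouts goes back to effective unions \cite{Bar88,BR07}, and general
criteria of this kind are given in \cite{LRV23,CKR26}. Generation of the
admissible monomorphisms by a set is studied in \cite{Kel26}. Other sources
are named where they are used. From outside we quote only basic facts about
locally presentable, exact and model categories, and the transfer theorems
of Schwede and Shipley \cite{SS00}.

\subsection{Layout of the Paper}
Section \ref{sec:gen} fixes conventions and proves a lemma on flat objects.
Section \ref{sec:acc} constructs the generating sets. In Section
\ref{sec:model} we obtain the model structure and identify its cofibrant
objects. Section \ref{sec:HA} verifies the axioms of a HA context.

\section{Generalities and Conventions}\label{sec:gen}

\subsection{Notation}
Throughout, $\E$ and $\M$ are as in Theorem \ref{thm:main}, and $k$ is the
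unit of $\E$. The categories $\E$, $\M$ and the arrow category $\Mor(\M)$ are
locally $\lambda$-presentable. In particular they are well-powered, and in
them $\lambda$-directed colimits commute with kernels (\cite{AR94} Chapter 1).

Grading is homological, and $Z_nX$ denotes the $n$-cycles of $X$. We write
$S^n(F)$ for the object $F$ placed in degree $n$, and $D^n(F)$ for the complex
$F\xrightarrow{1}F$ in degrees $n$ and $n-1$. The pushout-product of $j$ and
$i$ is $j\pp i$. A class of maps is \emph{weakly saturated} if it is closed
under pushouts, transfinite compositions and retracts.

\subsection{Exact Categories}
Short exact sequences and admissible maps of complexes are defined
degreewise. A complex $X$ is \emph{acyclic} if every $X_{n+1}\to Z_nX$ is an
admissible epimorphism. Thus short exact sequences are the acyclic complexes
with three terms. A \emph{quasi-isomorphism} is a map with acyclic cone.
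Since $\E$ has kernels and cokernels, the following standard facts apply; see
\cite{Buh10} Proposition 2.16, Corollary 3.2, Lemma 3.5, Section 10 and
Appendix A.

\begin{itemize}
\item[(E1)] If $gf$ is an admissible monomorphism then so is $f$. If $gf$ is
an admissible epimorphism then so is $g$.
\item[(E2)] If a map of short exact sequences is the identity on the left
and an admissible monomorphism on the right, then the middle map is an
admissible monomorphism with the same cokernel as the right-hand one.
\item[(E3)] Admissible monomorphisms $A\to B\to C$ give a short exact sequence
$0\to B/A\to C/A\to C/B\to0$.
\item[(E4)] Quasi-isomorphisms satisfy two-out-of-three and are closed under
retracts. If a commutative square of complexes gives a short exact sequence
$0\to X'\to X\oplus Y'\to Y\to0$, then $X'\to X$ is a quasi-isomorphism if
and only if $Y'\to Y$ is.
\end{itemize}

By (E4), pushouts along admissible monomorphisms preserve quasi-isomorphisms,
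and an admissible monomorphism is a quasi-isomorphism exactly when its
cokernel is acyclic. Also, if two terms of a short exact sequence of
complexes are acyclic, then so is the third.

An infinite directed poset is the union of a continuous chain of directed
subposets of smaller cardinality (\cite{AR94} Lemma 1.6). By induction on
cardinality, condition (2) therefore implies that acyclic complexes are
closed under all directed colimits, and hence under direct sums. The same
follows for short exact sequences and for quasi-isomorphisms.

\subsection{Flat Objects and Flat Complexes}
An object $F$ is \emph{flat} if $F\otimes-$ preserves short exact sequences,
or equivalently acyclic complexes. An object $C$ is \emph{cotorsion} if
$\Ext^1(F,C)=0$ for all flat $F$. By a \emph{cotorsion complex} we mean an
acyclic complex with cotorsion cycles. Its terms are extensions of cycles, so
they too are cotorsion.

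\begin{defn}
Let $X$ be a complex with flat terms.
\begin{enumerate}
\item $X$ is \emph{$dg$-flat} if the hom-complex $\mathbf{Hom}(X,B)$ is exact
for every cotorsion complex $B$.
\item $X$ is \emph{semi-flat} if $X\otimes W$ is acyclic for every acyclic
$W\in\Ch(\E)$.
\end{enumerate}
\end{defn}

The first notion is the one used in \cite{Gil04,Kel24}. We work with the
second, and show in Proposition \ref{prop:dg} that they agree. If $F$ is flat
then $S^n(F)$ and $D^n(F)$ are semi-flat. Tensoring with a semi-flat complex
preserves quasi-isomorphisms, since it commutes with cones.

The next lemma is a form of the familiar fact that a short exact sequence
with flat cokernel is pure; compare \cite{Sto13} Theorem 8.11.

\begin{lem}\label{lem:flat}
Let $i$ be an admissible monomorphism of complexes whose cokernel has flat
terms. Then $j\pp i$ is an admissible monomorphism for every admissible
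monomorphism $j$. In particular so is $X\otimes i$, for every complex $X$.
\end{lem}

\begin{proof}
In each degree $j\pp i$ is a direct sum of maps $j_p\pp i_q$, so we may take
$i:A\to B$ and $j:K\to P$ to be maps in $\E$. Let $F$ be the cokernel of $i$,
and $L$ the domain of $j\pp i$.

Suppose first that $P\otimes i$ is an admissible monomorphism. It factors
through $P\otimes A\to L$, which is thus an admissible monomorphism by (E1).
The latter map is a pushout of $K\otimes i$, so its cokernel is $K\otimes F$.
We obtain a map of short exact sequences
\[
\xymatrix@R=1.5pc{
0\ar[r]&P\otimes A\ar@{=}[d]\ar[r]&L\ar[d]^{j\pp i}\ar[r]
 &K\otimes F\ar[d]^{j\otimes F}\ar[r]&0\\
0\ar[r]&P\otimes A\ar[r]&P\otimes B\ar[r]&P\otimes F\ar[r]&0.}
\]
As $F$ is flat, (E2) shows that $j\pp i$ is an admissible monomorphism.

It remains to show that $M\otimes i$ is an admissible monomorphism for every
object $M$. Choose $j:K\to P$ with cokernel $M$ and with $P$ flat. The
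previous paragraph applies to this $j$. Since $0\to M$ is a pushout of $j$,
the map $M\otimes i=(0\to M)\pp i$ is a pushout of $j\pp i$.
\end{proof}

\section{Cofibrant Generation in Accessible Exact Categories}\label{sec:acc}

\subsection{$\lambda$-Pure Morphisms}
A map $u:a'\to a$ in a locally $\lambda$-presentable category is
\emph{$\lambda$-pure} if, for every map $s\to t$ between $\lambda$-presentable
objects, a map $f:s\to a'$ extends to $t$ whenever $uf$ does. We need two
textbook facts, and include their short proofs.

\begin{lem}[cf.\ \cite{AR94} Proposition 2.30 and Theorem 2.33]\label{lem:AR}
In a locally $\lambda$-presentable category the following hold.
\begin{enumerate}
\item Every $\lambda$-pure map is a $\lambda$-directed colimit of split
monomorphisms.
\item There is a set $\cS$ of objects such that every map $g\to a$ with $g$
$\lambda$-presentable factors through a $\lambda$-pure map $a'\to a$ with
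$a'\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $a'\to a$ as a $\lambda$-directed colimit of maps $s\to t$ between
$\lambda$-presentable objects. It is then also the colimit of the pushouts
$a'\to a'\sqcup_s t$, and these split by purity.

(2) Take all $\lambda$-presentable objects from a fixed set of
representatives. We build a continuous chain $(a_\alpha)_{\alpha\le\lambda}$
over $a$, starting with $a_0=g$. Consider the diagrams
$t\leftarrow s\to a_\alpha$, with $s,t$ $\lambda$-presentable, for which
$s\to a_\alpha\to a$ extends to $t$. Form $a_{\alpha+1}$ by pushing out along
all of these maps $s\to t$ at once, and map it to $a$ by choosing extensions.
Any map $s\to a_\lambda$ factors through an earlier stage, so
$a_\lambda\to a$ is $\lambda$-pure. The chain is determined by $a_0$ and by
the choice, at each step, of a subset of a set of diagrams. Hence there is
only a set of possibilities for $a_\lambda$, as $g$ and $a$ vary.
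\end{proof}

\subsection{Classes of Maps Detected by Acyclicity}
Let $\cW$ be the class of quasi-isomorphisms in $\M$. Let $\mathbf{AdMon}$ be
the class of admissible monomorphisms, $\cK$ the subclass of those with
acyclic cokernel, and $\cC$ the subclass of those with semi-flat cokernel.
Thus $\cK=\mathbf{AdMon}\cap\cW$ and $\cC\cap\cW=\cC\cap\cK$.

To a map $i:A\to B$ in $\M$ with cokernel $Q$ we associate the complexes
\begin{equation}\label{eq:tests}
(A_n\to B_n\to Q_n),\qquad Q_n\otimes W,\qquad Q\otimes W,\qquad Q,
\end{equation}
where $n\in\mathbb{Z}$ and $W\in\Ch(\E)$ is acyclic. Each is a
colimit-preserving functor $T:\Mor(\M)\to\Ch(\E)$. Acyclicity of the first
family defines $\mathbf{AdMon}$, and acyclicity of the first three families
defines $\cC$. Adding the last complex gives $\cK$ and $\cC\cap\cW$
respectively.

\begin{lem}\label{lem:sat}
The classes $\mathbf{AdMon}$, $\cK$, $\cC$ and $\cC\cap\cW$ are weakly
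saturated, and are closed under directed colimits in $\Mor(\M)$.
\end{lem}

\begin{proof}
Closure under retracts and directed colimits is inherited from acyclic
complexes through \eqref{eq:tests}. A pushout of an admissible monomorphism
is an admissible monomorphism with the same cokernel. For a composite, (E3)
gives a short exact sequence of cokernels $0\to Q'\to Q\to Q''\to0$. If $Q'$
and $Q''$ are acyclic then so is $Q$. If they are semi-flat, then by Lemma
\ref{lem:flat} this sequence and each of its components remain exact after
tensoring with an acyclic $W$. So $Q\otimes W$ and $Q_n\otimes W$ are
acyclic, and $Q$ is semi-flat. Transfinite compositions are obtained from
composites and directed colimits.
\end{proof}

\begin{lem}\label{lem:pure}
Let $\cL$ be $\cC$ or $\cC\cap\cW$, and let $i:A\to B$ belong to $\cL$.
Let $i':A'\to B'$ be a map in $\M$, and let $i'\to i$ be $\lambda$-pure in
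$\Mor(\M)$. Then $i'$ and the induced map $A\sqcup_{A'}B'\to B$ belong to
$\cL$.
\end{lem}

\begin{proof}
Let $i'':A''\to B''$ be the cokernel of $i'\to i$. By Lemma \ref{lem:AR}(1),
$i'\to i\to i''$ is a $\lambda$-directed colimit of split short exact
sequences. Hence every additive functor $\Mor(\M)\to\E$ which preserves
$\lambda$-directed colimits takes it to a short exact sequence.

Let $T$ be one of the functors \eqref{eq:tests} defining $\cL$. The preceding
sentence applies to $T(-)_n$ and to $Z_nT(-)$. Since $T(i)$ is acyclic, the
composite
\[
T(i)_{n+1}\to Z_nT(i)\to Z_nT(i'')
\]
is an admissible epimorphism. It factors through
$T(i'')_{n+1}\to Z_nT(i'')$, so $T(i'')$ is acyclic by (E1). The short exact
sequence $0\to T(i')\to T(i)\to T(i'')\to0$ now shows that $T(i')$ is
acyclic. Thus $i'$ and $i''$ belong to $\cL$.

The sequences $A'\to A\to A''$ and $B'\to B\to B''$ are short exact as well.
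Pushing out the first along $i'$ gives a short exact sequence
$B'\to A\sqcup_{A'}B'\to A''$. This maps to the second, by the identity on
the left and by $i''$ on the right. By (E2), $A\sqcup_{A'}B'\to B$ is an
admissible monomorphism with the same cokernel as $i''$, so it lies in $\cL$.
\end{proof}

\subsection{A Baer Criterion}
Fix a set $\cS$ as in Lemma \ref{lem:AR}(2) for the category $\Mor(\M)$.

\begin{prop}\label{prop:baer}
Let $\cL$ be $\cC$ or $\cC\cap\cW$. If $p:X\to Y$ has the right lifting
property against the set $\cL\cap\cS$, then it has the right lifting property
against $\cL$.
\end{prop}

\begin{proof}
Take $i:A\to B$ in $\cL$, and maps $f:A\to X$ and $g:B\to Y$ with $pf=gi$.
A \emph{partial lift} is a subobject $A\subseteq C\subseteq B$, whose
inclusion $j:C\to B$ lies in $\cL$, together with a map $h:C\to X$ which
extends $f$ and satisfies $ph=gj$. Partial lifts form a set, ordered by
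extension, and $(A,f)$ is one of them. By Lemma \ref{lem:sat} the colimit of
a non-empty chain of partial lifts is a partial lift. So there is a maximal
one, $(C,h)$.

Let $x:G\to B$ be a map with $G$ $\lambda$-presentable. It is the same thing
as a map to $j$ from the $\lambda$-presentable object $0\to G$ of $\Mor(\M)$.
Factor this through a $\lambda$-pure map $j'\to j$, with $j':U\to V$ in $\cS$.
By Lemma \ref{lem:pure}, both $j'$ and $C\sqcup_UV\to B$ lie in $\cL$. Lifting
$j'$ against $p$ extends $h$ to a partial lift on $C\sqcup_UV$. By maximality
this subobject equals $C$, so $x$ factors through $C$. As $B$ is a colimit of
$\lambda$-presentable objects, $C=B$.
\end{proof}

\section{The Flat Model Structure}\label{sec:model}

\subsection{Existence}

\begin{thm}\label{thm:model}
There is a combinatorial model structure on $\M$ with cofibrations $\cC$ and
weak equivalences $\cW$.
\end{thm}

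\begin{proof}
Apply the small object argument to $I=\cC\cap\cS$ and $J=\cC\cap\cW\cap\cS$.
By Lemma \ref{lem:sat} and Proposition \ref{prop:baer} we get functorial weak
factorisation systems whose left classes are $\cC$ and $\cC\cap\cW$. Call the
maps in the right class of the second system fibrations. We must show that a
map $p:X\to Y$ lifts against $\cC$ if and only if it is a fibration and lies
in $\cW$.

Suppose that $p$ lifts against $\cC$. It is certainly a fibration. Its cone
$C$ has $C_n=X_{n-1}\oplus Y_n$ and $d(x,y)=(-dx,dy-px)$. Choose an admissible
epimorphism $(x,y):F\to Z_nC$ with $F$ flat. The equations $dx=0$ and $dy=px$
say that $(x,y)$ is a commutative square from the cofibration
$S^{n-1}(F)\to D^n(F)$ to $p$. (In $\Ch_{\ge0}(\E)$ only $n\ge0$ matters, and
for $n=0$ we use $0\to S^0(F)$.) A lift is a map $x':F\to X_n$ with $dx'=x$
and $px'=y$. Then $(x,y)=d(-x',0)$, so $C_{n+1}\to Z_nC$ is an admissible
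epimorphism by (E1). Hence $p\in\cW$.

Conversely, let $p$ be a fibration in $\cW$. Write $p=qi$, where $i\in\cC$ and
$q$ lifts against $\cC$. Then $q\in\cW$, so $i\in\cC\cap\cW$ and $i$ lifts
against $p$. Therefore $p$ is a retract of $q$.
\end{proof}

Lifting against the trivial cofibrations $0\to D^n(F)$, with $F$ flat, and
using (E1), we see that a fibration is an admissible epimorphism in every
degree if $\M=\Ch(\E)$, and in positive degrees if $\M=\Ch_{\ge0}(\E)$.

\subsection{The Cofibrant Objects}
The comparison in this subsection is known; see \cite{Gil06} Proposition 5.6
and \cite{Kel24} Section 4.3. Having the model structure in hand makes it
quick. We first work in $\Ch(\E)$.

\begin{lem}[cf.\ \cite{EGO23} Proposition 5.2, \cite{Gil04} Lemma 3.9]
\label{lem:triv}
Let $Y$ be acyclic and semi-flat. Then
\begin{enumerate}
\item $Y\otimes X$ is acyclic for every complex $X$;
\item each $Z_nY$ is flat;
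\item every map $f$ from $Y$ to a cotorsion complex $B$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q\to X$ be a cofibrant replacement. Then $Y\otimes Q$ is acyclic
because $Q$ is semi-flat, and $Y\otimes Q\to Y\otimes X$ is a
quasi-isomorphism because $Y$ is semi-flat.

(2) In an acyclic complex $Z_n$ is the cokernel of $d_{n+2}$. So (1) gives
$Z_nY\otimes M=Z_n(Y\otimes M)$ for every object $M$, and this maps to
$Y_n\otimes M$ by an admissible monomorphism. If $M'\to M$ is an admissible
monomorphism, then so is
$Z_nY\otimes M'\to Y_n\otimes M'\to Y_n\otimes M$. By (E1), so is
$Z_nY\otimes M'\to Z_nY\otimes M$. As $\otimes$ preserves cokernels, $Z_nY$
is flat.

(3) By (2), the groups $\Ext^1(Z_mY,Z_nB)$ and $\Ext^1(Z_mY,B_n)$ all vanish.
We may therefore lift $f:Z_nY\to Z_nB$ to $B_{n+1}$, and then extend the lift
to a map $t_n:Y_n\to B_{n+1}$. The chain map $g=f-dt-td$ vanishes on cycles.
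Hence $dg=gd=0$, and $g_n$ is induced by a map $Z_{n-1}Y\to Z_nB$. Lift this
map to $B_{n+1}$, and precompose with $Y_n\to Z_{n-1}Y$ to get
$s_n:Y_n\to B_{n+1}$. Then $ds=g$ and $sd=0$, so $f=d(s+t)+(s+t)d$.
\end{proof}

\begin{prop}\label{prop:dg}
A complex $X$ is semi-flat if and only if it is $dg$-flat.
\end{prop}

\begin{proof}
Let $X$ be semi-flat and let $B$ be a cotorsion complex. Factor a given map
$X\to B$ as a cofibration $X\to Y$ followed by a trivial fibration. Then $Y$
is acyclic and semi-flat, so the map is null-homotopic by Lemma
\ref{lem:triv}(3). This applies to all shifts of $B$, so $\mathbf{Hom}(X,B)$
is exact.

Let $X$ be $dg$-flat. Choose a trivial fibration $Q\to X$ with $Q$ semi-flat,
and let $K$ be its kernel. Then $K\to0$ is a trivial fibration, so $K$ is
acyclic. Given an extension $0\to Z_nK\to E\to F\to0$ with $F$ flat, the map
$S^n(Z_nK)\to K$ extends along the cofibration $S^n(Z_nK)\to S^n(E)$. This
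splits the extension, so $K$ is a cotorsion complex. The short exact sequence
$0\to K\to Q\to X\to0$ therefore splits in each degree, and is classified by
a class in $H_{-1}\mathbf{Hom}(X,K)=0$. Thus $X$ is a retract of $Q$.
\end{proof}

\begin{rem}\label{rem:bounded}
If $X\in\Ch_{\ge0}(\E)$ has flat terms, its brutal truncations exhibit
$0\to X$ as a countable composition of admissible monomorphisms with
cokernels $S^n(X_n)$. So $X$ is semi-flat by Lemma \ref{lem:sat}. In
$\Ch_{\ge0}(\E)$ the $dg$-flat complexes are thus exactly the complexes with
flat terms, whether or not the test complexes $B$ are required to be
non-negatively graded.
\end{rem}

\subsection{Properness and the Monoidal Structure}

\begin{prop}\label{prop:monoidal}
The model category $\M$ is proper and monoidal, with cofibrant unit, and it
satisfies the monoid axiom.
\end{prop}

\begin{proof}
Cofibrations are admissible monomorphisms, so $\M$ is left proper by (E4).
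Let $p:X\to Y$ be a fibration and $f:Y'\to Y$ a quasi-isomorphism. By (E4),
right properness follows once $(p,f):X\oplus Y'\to Y$ is known to be an
admissible epimorphism. This is clear from (E1), except in degree $0$ when
$\M=\Ch_{\ge0}(\E)$. In that case acyclicity of the cone of $f$ makes
$X_1\oplus Y'_0\to Y_1\oplus Y'_0\to Y_0$ a composite of admissible
epimorphisms. It factors through $(p_0,f_0)$, and (E1) applies again.

The tensor product on $\M$ preserves colimits in each variable, so it is
closed, and its unit $S^0(k)$ is semi-flat. If $i$ and $j$ are cofibrations
with cokernels $Q$ and $Q'$, then by Lemma \ref{lem:flat} the map $i\pp j$ is
an admissible monomorphism. Its cokernel $Q\otimes Q'$ is semi-flat, and is
acyclic if $Q$ or $Q'$ is. Finally, if $j$ is a trivial cofibration then
$X\otimes j\in\cK$ for every $X$, by Lemmas \ref{lem:flat} and
\ref{lem:triv}(1). Transfinite compositions of pushouts of such maps lie in
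$\cK\subseteq\cW$, which is the monoid axiom.
\end{proof}

\section{Homotopical Algebra}\label{sec:HA}

\subsection{HA Contexts}
We use the axioms of \cite{TV08} in the form adopted in \cite{Kel24} Section
7.2. A model structure on modules or algebras is \emph{transferred} if its
weak equivalences and fibrations are those of the underlying objects.

\begin{defn}
A combinatorial symmetric monoidal model category $\M$ is a \emph{HA context}
if the following hold, for every commutative monoid $A$ in $\M$.
\begin{itemize}
\item[(H1)] $\M$ is pointed and proper. The maps
$QX\sqcup QY\to X\sqcup Y\to RX\times RY$ are weak equivalences, where $Q$
and $R$ denote cofibrant and fibrant replacement.
\item[(H2)] $\Ho(\M)$ is additive.
\item[(H3)] $\Mod{A}$ has a transferred model structure, which is
combinatorial, proper, and monoidal for $\otimes_A$.
\item[(H4)] $N\otimes_A-$ preserves weak equivalences for every cofibrant
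$A$-module $N$.
\item[(H5)] The categories $\Comm(\Mod{A})$ and $\Commnu(\Mod{A})$ of unital
and non-unital commutative $A$-algebras have transferred model structures,
which are combinatorial and proper.
\item[(H6)] $B\otimes_A-$ preserves weak equivalences for every cofibrant $B$
in $\Comm(\Mod{A})$.
\end{itemize}
\end{defn}

We recall two results of Schwede and Shipley, for a combinatorial model
category $\M$ with generating sets $I$ and $J$.
\begin{itemize}
\item[(T1)] (\cite{SS00} Lemma 2.3.) Let $T$ be a monad on $\M$ preserving
filtered colimits. If transfinite compositions of pushouts of maps in $TJ$
are weak equivalences, then $T$-algebras have a transferred model structure,
generated by $TI$ and $TJ$.
\item[(T2)] (\cite{SS00} Theorem 4.1.) If $\M$ is symmetric monoidal and
satisfies the monoid axiom, then for every commutative monoid $A$ the
category $\Mod{A}$ has a transferred monoidal model structure, generated by
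$A\otimes I$ and $A\otimes J$.
\end{itemize}
The categories in question are locally presentable (\cite{AR94} 2.78), so
these model structures are combinatorial. They are right proper when $\M$
is, because pullbacks are computed in $\M$.

\subsection{Modules}

\begin{prop}\label{prop:modules}
The flat model structure satisfies \textup{(H1)--(H4)}. Moreover,
cofibrations of $A$-modules are admissible monomorphisms.
\end{prop}

\begin{proof}
Finite products and coproducts in $\M$ are direct sums, and they preserve
quasi-isomorphisms. With Proposition \ref{prop:monoidal} this gives (H1). It
also shows that the adjunctions between $\oplus$ and the diagonal descend to
$\Ho(\M)$. So $\Ho(\M)$ has biproducts, and $\M\to\Ho(\M)$ preserves them.
The image of $-\mathrm{id}$ provides additive inverses, which gives (H2).

By (T2), only left properness remains in (H3). Colimits of modules are
computed in $\M$. The generating cofibrations $A\otimes i$ are admissible
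monomorphisms by Lemma \ref{lem:flat}, so all cofibrations are, by Lemma
\ref{lem:sat}. Now apply (E4).

For (H4), let $W$ be an acyclic $A$-module. The functor
$-\otimes_AW:\Mod{A}\to\M$ preserves colimits. It sends a generating
cofibration $A\otimes i$ to $i\otimes W$, which lies in $\cK$ by Lemma
\ref{lem:flat} and semi-flatness of the cokernel of $i$. So it sends every
cofibration into $\cK$, and $N\otimes_AW$ is acyclic for cofibrant $N$. Take
$W$ to be the cone of a weak equivalence.
\end{proof}

\subsection{Commutative Algebras}
From now on $\E$ is enriched over $\mathbb{Q}$. The next lemma replaces the
filtration of \cite{Whi17} by that of the infinite symmetric product of a
pointed object. Quotients of pushout-product powers by symmetric groups are
studied in \cite{GG16,Whi17}, and averaging is the customary way to handle
them in characteristic zero, as in \cite{CD19}.

\begin{lem}\label{lem:cell}
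Let $i:U\to V$ be a (trivial) cofibration in $\M$. Let $B\to B'$ be a pushout
of $\Sym(U)\to\Sym(V)$ in commutative monoids. Then $B\to B'$ is a (trivial)
cofibration of $B$-modules.
\end{lem}

\begin{proof}
Let $e:B\to N$ be the pushout in $\Mod{B}$ of $B\otimes i$ along
$B\otimes U\to B$. It is a (trivial) cofibration of $B$-modules. In the rest
of the proof, tensor products and symmetric powers are taken over $B$.

A map of commutative $B$-algebras $B'\to C$ is the same as a module map
$N\to C$ carrying $e$ to the unit. Hence $B'$ is the quotient of $\Sym(N)$ by
the relation $e=1$. This is the cokernel of multiplication by $1-e$ on
$\bigoplus_n\Sym^n(N)$, that is, the colimit of
\[
B\xrightarrow{\ e\ }N\xrightarrow{\ e\ }\Sym^2(N)\xrightarrow{\ e\ }
\Sym^3(N)\longrightarrow\cdots .
\]

We claim that the $n$th map here is obtained from $e^{\Box n}$ by taking
$\Sigma_n$-coinvariants. The domain of $e^{\Box n}$ is the colimit of the
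objects $N^{\otimes D}$, for $D$ a proper subset of $\{1,\dots,n\}$, along the
maps inserting $e$. A $\Sigma_n$-invariant cocone on this diagram is
determined by its component at $\{1,\dots,n-1\}$, which is a symmetric map
out of $N^{\otimes(n-1)}$. Conversely, any such symmetric map defines an
invariant cocone, by inserting $e$ until there are $n-1$ factors. So the
coinvariants of the domain are $\Sym^{n-1}(N)$, and the induced map to
$\Sym^n(N)$ is multiplication by $e$, as claimed.

Averaging over $\Sigma_n$ now makes the $n$th map a retract of $e^{\Box n}$,
which is a (trivial) cofibration by the pushout-product axiom in $\Mod{B}$.
Thus $B\to B'$ is a countable composition of (trivial) cofibrations.
\end{proof}

\begin{prop}\label{prop:algebras}
The flat model structure satisfies \textup{(H5)} and \textup{(H6)}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cell} and Proposition \ref{prop:modules}, pushouts of maps
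in $\Sym(J)$ lie in $\cK$. So do their transfinite compositions, which are
computed in $\M$. By (T1), $\Comm(\M)$ has a transferred model structure,
which is combinatorial and right proper.

We claim that $B'\otimes_B-$ preserves weak equivalences of $B$-modules for
every cofibration $B\to B'$ in $\Comm(\M)$. For a pushout of a map in
$\Sym(I)$ this follows from (H4), since $B$ is a cofibrant $B$-module and
hence so is $B'$, by Lemma \ref{lem:cell}. The property is preserved by
composition, and by directed colimits and retracts of algebras under $B$.
This proves the claim. The pushout of a weak equivalence $B\to C$ along
$B\to B'$ is $B'\otimes_BB\to B'\otimes_BC$, so $\Comm(\M)$ is left proper.

Overcategories and undercategories of a combinatorial proper model category
are again combinatorial and proper, with cofibrations, fibrations and weak
equivalences detected by the forgetful functor \cite{Hir21}. Since
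$\Comm(\Mod{A})$ is the undercategory of $A$ in $\Comm(\M)$, the unital case
of (H5) follows, and the claim above gives (H6). Finally,
$N\mapsto A\oplus N$ identifies $\Commnu(\Mod{A})$ with the overcategory of
$A$ in $\Comm(\Mod{A})$. A map $f$ is a fibration or a weak equivalence in
$\M$ exactly when $\mathrm{id}_A\oplus f$ is. So the model structure on this
overcategory is the transferred one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:model} gives the model structure. Proposition \ref{prop:dg}
and Remark \ref{rem:bounded} identify its cofibrations, and Proposition
\ref{prop:monoidal} gives its stated properties. Propositions
\ref{prop:modules} and \ref{prop:algebras} show that it is a HA context when
$\E$ is enriched over $\mathbb{Q}$.
\end{proof}

\end{document}
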